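\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tm}{T_{max}}
\newcommand{\bB}{\overline{B}}
\newcommand{\bO}{\overline{\Omega}}

\title{Global classical solutions to the Gierer--Meinhardt system with critical self-activation and a fast inhibitor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract:} This paper deals with the Neumann problem for the activator-inhibitor system
\begin{align*}
\left\{\begin{array}{r@{\,}l}
u_t&=d_1\Delta u-u+\frac{u^p}{v^q}+\sigma,\\[2pt]
\tau v_t&=d_2\Delta v-v+\frac{u^r}{v^s}
\end{array}\right.
\end{align*}
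in a smoothly bounded domain $\Omega\subset\R^n$, in the critical case $p-1=r$, $q>s+1$, which separates the known ranges of global existence and of blow-up.

\noindent Let $n=1$, or let $n=2$ and $p<3$. We prove that all positive solutions are global once $\frac{d_2}{\tau d_1}$ exceeds a number which depends only on $n$ and the exponents, and that they are bounded if $\sigma>0$. For $n=2$, $\sigma>0$ and arbitrary $p$ we obtain boundedness when $\tau$ is small in dependence on lower bounds for the data.
\end{abstract}

\section{Introduction}

Building on Turing's idea of diffusion-driven instability, Gierer and Meinhardt (\cite{GM}) explained pattern formation in hydra by the interplay of a self-enhancing activator $u$ and a rapidly spreading inhibitor $v$. A standard form of their model is
\begin{align}\label{GM}
\left\{\begin{array}{r@{\,}l@{\quad}l@{\quad}l}
u_t&=d_1\Delta u-u+\frac{u^p}{v^q}+\sigma,&x\in\Omega,&t>0,\\[2pt]
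\tau v_t&=d_2\Delta v-v+\frac{u^r}{v^s},&x\in\Omega,&t>0,\\[2pt]
\frac{\partial u}{\partial\nu}&=\frac{\partial v}{\partial\nu}=0,&x\in\partial\Omega,&t>0,\\[2pt]
u(x,0)&=u_0(x),\quad v(x,0)=v_0(x),&x\in\Omega.&
\end{array}\right.
\end{align}
Here $\Omega\subset\R^n$ is a smoothly bounded domain, $d_1,d_2,\tau>0$ and $\sigma\geq0$ are constants, and the exponents $p>1$, $q,r>0$, $s\geq0$ obey $\frac{p-1}{r}<\frac{q}{s+1}$. That the inhibitor spreads much faster than the activator means that
\begin{align*}
D:=\frac{d_2}{\tau d_1}
\end{align*}
is large. We ask whether in this regime the inhibitor always prevents blow-up.

The answer is known to depend on $\frac{p-1}{r}$. Rothe (\cite{Rothe}) proved global existence for $(p,q,r,s)=(2,1,2,0)$ in three dimensions, and Masuda and Takahashi (\cite{MT}) did so for $\frac{p-1}{r}<\frac{2}{n+2}$, in both cases with a positive source. The work of Li, Chen and Qin (\cite{LCQ}) and of Jiang (\cite{Jiang}) shows that all solutions are global whenever $\frac{p-1}{r}<1$. If $\frac{p-1}{r}>1$, then even spatially homogeneous solutions can blow up (\cite{NST}). What remains is the critical case
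\begin{align}\label{crit}
p-1=r>0,\qquad s\geq0,\qquad q>s+1,
\end{align}
which was singled out as open by Li and Ni (\cite{LN}). The closest earlier work is that of Li, Peng and Song (\cite{LPS}), who give sufficient conditions for global existence and for blow-up on the borderlines $p-1=r$ and $qr=(p-1)(s+1)$. We also refer to \cite{Zou} for results depending on the initial data, and to \cite{SS} for recent progress on the second borderline. As far as we know, global existence for arbitrary data has not been established for \eqref{GM} under \eqref{crit}, even on an interval.

It is not obvious that large values of $D$ should help. Both limit problems, the shadow system $d_2=\infty$ (\cite{LN}, \cite{LY}) and the system with $d_1=0$ (\cite{KSZ}), admit blow-up for certain exponents for which all solutions of \eqref{GM} are global.
\\[0.1cm]
\noindent\textbf{Main results.} Of the initial data we only require that
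\begin{align}\label{IR}
u_0,v_0\in C^0(\bO),\qquad u_0>0\ \text{ and }\ v_0>0\ \text{ in }\bO.
\end{align}
Our first theorem decides the critical case for a fast inhibitor on intervals, and in planar domains when $p<3$. In particular it covers quadratic self-activation, $p=2$.

\begin{theorem}\label{theo1}
Assume \eqref{crit}, and let either $n=1$, or $n=2$ and $p<3$. Then there exists $D_0=D_0(n,p,q)>0$ with the following property. If $\Omega\subset\R^n$ is a smoothly bounded domain, $\sigma\geq0$ and
$$\frac{d_2}{\tau d_1}\geq D_0,$$
then for all $(u_0,v_0)$ satisfying \eqref{IR} the problem \eqref{GM} has a global classical solution. If $\sigma>0$, this solution is bounded in $\Omega\times(0,\infty)$.
\end{theorem}

For the remaining planar exponents we prove less. The condition on $\tau$ now involves lower bounds for the data, but still no upper bounds.

\begin{theorem}\label{theo2}
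Assume \eqref{crit}, $n=2$ and $\sigma>0$. Given data satisfying \eqref{IR}, let
\begin{align}\label{ell0}
\ell_0:=\min\Big\{\min_{\bO}v_0,\ \big(\min_{\bO}u_0\big)^{\frac{r}{s+1}},\ \sigma^{\frac{r}{s+1}}\Big\}.
\end{align}
There exists $K_0=K_0(p)>0$ such that the solution of \eqref{GM} is global and bounded whenever
$$\ln\frac{d_2}{\tau d_1}\geq 1+K_0\frac{d_2}{d_1}\,\ell_0^{\,s+1-q}.$$
\end{theorem}

We make no claim for $n\geq3$ or for moderate values of $D$.

The estimates below start from a device used by Black (\cite[Lemmas 3.5, 4.1 and 4.2]{Black}, following \cite{LW}) for the Keller--Segel system with singular sensitivity. One tests an equation with a weight divided by its own solution and completes a square. Concave functions of the unknowns then become supersolutions, and the production term divided by the solution is controlled without any upper bound being known. Such test functions have a long history (see \cite{Moser}, and \cite{MT} for \eqref{GM}). We use them in Lemmas \ref{lem:sublevel}, \ref{lem:kaplan} and \ref{lem:decay}.

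Under \eqref{crit} the resulting bounds are scale invariant and not small, so they do not give regularity directly. We therefore reduce both theorems to the nonexistence of certain ancient solutions. In these, the activator is negligible on large scales in the distant past, and hence it has to arrive from far away at high speed. For $(n-1)r<2$ we show that its speed is at most a power of its local mass. Near a suitably chosen point this mass is at most a power of $\ln D$, up to distance $\sqrt D$. For large $D$ the activator thus cannot arrive in time.

\section{Ancient solution concept}

From now on we assume \eqref{crit} and write $\gamma:=q-s-1>0$. Rescaling an unbounded solution of \eqref{GM} will lead to the following objects.

\begin{definition}\label{def:anc}
Let $D>0$ and $\delta>0$. An admissible ancient solution is a positive classical solution $(u,v)$ of
\begin{align}\label{anc}
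u_t=\Delta u+\frac{u^p}{v^q},\qquad v_t=D\Delta v+\delta\frac{u^r}{v^s}\qquad\text{in }\R^n\times(-\infty,0]
\end{align}
such that $\sup u<\infty$ and $\inf v>0$.
\end{definition}

This class is preserved when any point of $\R^n\times(-\infty,0]$ is translated to the origin and later times are discarded. Since $p-1=r$, it is also preserved by
\begin{align}
(u,v)&\mapsto\big(\rho^{\frac2r}u(\rho x,\rho^2t),\,v(\rho x,\rho^2t)\big),&&\rho>0,\label{sc1}\\
(u,v)&\mapsto\big(\ell^{-\frac qr}u,\,\ell^{-1}v\big),&&\ell>0.\label{sc2}
\end{align}
The map \eqref{sc2} replaces $\delta$ by $\delta\ell^\gamma$. None of these operations changes $D$.

For $z=(x,t)$ we put $\|z\|:=\max\{|x|,|t|^{1/2}\}$, which satisfies the triangle inequality, and
\begin{align*}
Q_\rho(z):=\bB_\rho(x)\times[t-\rho^2,t],\qquad \partial'Q_\rho(z):=\{z'\in Q_\rho(z):\ \|z'-z\|=\rho\}.
\end{align*}
The center is omitted if it is the origin. We let $\Gamma(x,t):=(4\pi t)^{-n/2}e^{-|x|^2/4t}$ for $t>0$ and $\Gamma(x,t):=0$ for $t\leq0$. If $w\geq0$ satisfies $w_t\geq d\Delta w+f$ classically in $\R^n\times(-\infty,0]$ with a continuous $f\geq0$, then comparison on large balls shows that for all $\theta>0$,
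\begin{align}\label{lower}
w(x,t)\geq\int_{\R^n}\Gamma(x-y,d\theta)\,w(y,t-\theta)\,dy+\int_0^\theta\!\!\int_{\R^n}\Gamma(x-y,d\theta')\,f(y,t-\theta')\,dy\,d\theta'.
\end{align}

The testing device described in the introduction will be used in the following two forms.

\begin{lemma}\label{lem:test}
Let $d>0$ and let $w$ be a positive classical solution of $w_t=d\Delta w+f$. Then for every concave $\Phi\in C^2((0,\infty))$,
\begin{align}\label{concave}
\partial_t\Phi(w)\geq d\Delta\Phi(w)+\Phi'(w)f,
\end{align}
and for every smooth $\varphi=\varphi(x)$ with compact support in the spatial domain,
\begin{align}\label{picone}
\frac{d}{dt}\int\varphi^2\ln w=d\int\Big|\frac{\varphi}{w}\nabla w-\nabla\varphi\Big|^2-d\int|\nabla\varphi|^2+\int\frac fw\varphi^2.
\end{align}
\end{lemma}

\begin{proof}
The two sides of \eqref{concave} differ by $-d\Phi''(w)|\nabla w|^2\geq0$. For \eqref{picone} we multiply the equation by $\frac{\varphi^2}{w}$, integrate by parts and complete the square.
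\end{proof}

\section{Construction of a limit solution}

\subsection{Local existence and a first estimate}

We begin with the standard local theory.

\begin{lemma}\label{lem:loc}
Under \eqref{IR} there exist a maximal $\Tm\in(0,\infty]$ and a unique positive classical solution $(u,v)$ of \eqref{GM} which is continuous in $\bO\times[0,\Tm)$. It satisfies $v\geq e^{-t/\tau}\min v_0$, and if $\sigma>0$ then $v\geq\ell_0$ with $\ell_0$ from \eqref{ell0}. If $u$ is bounded and $\inf v>0$ in $\Omega\times(0,\Tm)$, then $v$ is bounded and $\Tm=\infty$.
\end{lemma}

\begin{proof}
The nonlinearities are smooth for positive arguments. Thus a unique solution exists locally and can be continued as long as both components remain bounded and bounded away from zero (see e.g.\ \cite{Rothe}). Comparison gives $u\geq e^{-t}\min u_0$ and $v\geq e^{-t/\tau}\min v_0$. For $\sigma>0$ it gives $u\geq\min\{\min u_0,\sigma\}$ and then $v\geq\ell_0$. Under the last hypothesis $u^rv^{-s}$ is bounded, and hence so is $v$.
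\end{proof}

The next lemma shows that $u$ can only become large if it does so at points where $v$ stays bounded. We combine \eqref{concave} with a comparison of heat kernels, as is customary for combustion systems (\cite{MP}), and with the smallness argument of Khas'minskii (\cite{Kh}).

\begin{lemma}\label{lem:sublevel}
Let $D\geq2$. There exists $L>0$ such that for each $T\in(0,\Tm)$ we have $u\leq2m_T$ in $\bO\times[0,T]$, where
\begin{align*}
m_T:=\max\Big\{\sigma,\ \max u_0,\ \sup\{u(x,t):\ x\in\bO,\ t\leq T,\ v(x,t)\leq L\}\Big\}.
\end{align*}
\end{lemma}

\begin{proof}
Let $(e^{\theta\Delta})_{\theta\geq0}$ be the Neumann heat semigroup in $\Omega$. Nonnegative solutions of the Neumann heat equation in a smoothly bounded domain satisfy the scale-invariant parabolic Harnack inequality up to the boundary (\cite{Moser}, \cite[Chapter 3]{GSC}). Hence there is $C_1=C_1(\Omega,D,d_1)$ such that
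\begin{align}\label{harnack}
e^{\theta\Delta}\psi\leq C_1e^{D\theta\Delta}\psi\qquad\text{for all }\theta\in(0,d_1]\text{ and all nonnegative }\psi\in L^\infty(\Omega).
\end{align}
Let $W:=u^rv^{-q}\mathbf 1_{\{v>L\}}$ and $\Phi(\xi):=-(L+\xi)^{-\gamma}$. Then
$$-L^{-\gamma}\leq\Phi\leq0,\qquad v\Phi'(v)\leq\gamma L^{-\gamma},\qquad \Phi'(v)u^rv^{-s}\geq\gamma2^{-\gamma-1}W.$$
With $t_0:=(t-1)_+$, we infer from \eqref{concave} and the variation-of-constants formula that
\begin{align*}
\frac{\gamma2^{-\gamma-1}}{\tau}\int_{t_0}^te^{Dd_1(t-t')\Delta}W(\cdot,t')\,dt'\leq\Big(1+\frac\gamma\tau\Big)L^{-\gamma}\qquad\text{for all }t\in(0,\Tm).
\end{align*}
By \eqref{harnack} we can thus fix $L$ so large that $\int_{t_0}^te^{d_1(t-t')\Delta}W(\cdot,t')\,dt'\leq\frac14$ for all these $t$.

For $t\leq T$ we have $v>L$ wherever $u>m_T$. Therefore $w:=(u-m_T)_+$ is a weak subsolution of the Neumann problem for $w_t=d_1\Delta w-w+W(w+m_T)$, and $w(\cdot,0)=0$. Writing $\overline w$ for its maximum over $\bO\times[0,T]$ and integrating from $t_0$ to $t$, we obtain $\overline w\leq e^{-1}\overline w+\frac14(\overline w+m_T)$. This implies $\overline w\leq m_T$.
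\end{proof}

\subsection{Convergence of rescaled solutions}

We can now rescale around points at which the inhibitor does not escape to infinity.

\begin{lemma}\label{lem:limit}
Let $D\geq2$ and $\ell>0$. Suppose that $v\geq\ell$ in $\Omega\times(0,\Tm)$ and that $u$ is unbounded there. Then \eqref{anc} with $\delta=\frac1\tau$ has an admissible ancient solution $(U,V)$ with $V\geq\ell$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:sublevel} provides points $(x_k,t_k)$ such that $v(x_k,t_k)\leq L$, $m_k:=u(x_k,t_k)\to\infty$ and $u\leq2m_k$ for $t\leq t_k$. By continuity of $u$, $\liminf t_k>0$. With $\theta_k:=m_k^{-r}$ we define
\begin{align*}
(U_k,V_k)(x,t):=\Big(\frac{u}{m_k},v\Big)\big(x_k+\sqrt{d_1\theta_k}\,x,\ t_k+\theta_kt\big),\qquad x\in\Omega_k:=\frac{\Omega-x_k}{\sqrt{d_1\theta_k}},\quad -\frac{t_k}{\theta_k}<t\leq0.
\end{align*}
Then $U_k\leq2$, $V_k\geq\ell$, $U_k(0,0)=1$, $V_k(0,0)\leq L$, and
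\begin{align*}
\partial_tU_k=\Delta U_k+\frac{U_k^p}{V_k^q}-\theta_kU_k+\frac{\theta_k\sigma}{m_k},\qquad
\partial_tV_k=D\Delta V_k+\frac1\tau\frac{U_k^r}{V_k^s}-\frac{\theta_k}{\tau}V_k.
\end{align*}
Fix $T>0$ and let $k$ be large. On $[-T,0]$ the function $e^{\theta_kt/\tau}V_k$ is the sum of a nonnegative solution of the homogeneous Neumann heat equation and of a function with values in $[0,2^r\ell^{-s}T/\tau]$. The Harnack inequality and $V_k(0,0)\leq L$ therefore bound $V_k$, uniformly in $k$, on bounded sets at positive distance from $\{t=0\}$.

Along a subsequence, $\Omega_k$ converges to $\R^n$ or to a half-space. By parabolic regularity (\cite{LSU}) we may also assume that $(U_k,V_k)$ converges for $t<0$ to a classical solution $(U,V)$ of the equations in \eqref{anc}, with Neumann conditions in the case of a half-space. In that case we extend it by even reflection. Since $U_k$ and $\partial_tU_k-\Delta U_k$ are uniformly bounded, $U_k$ converges locally uniformly up to $t=0$, so that $U(0,0)=1$.

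Finally, $U$ is a bounded nonnegative solution of a linear equation with the bounded potential $U^rV^{-q}$. If it had a zero, the strong maximum principle and forward uniqueness would give $U\equiv0$. Hence $U>0$, and a shift in time completes the proof.
\end{proof}

\section{Mass estimates for ancient solutions}

In this section and the next, $(u,v)$ denotes an admissible ancient solution. We measure $u$ by the quantity
\begin{align*}
m(z,\rho):=\rho^{\frac2r-n}\max_{t'\in[t-\rho^2,t]}\int_{B_\rho(x)}u(\cdot,t'),\qquad z=(x,t),\ \rho>0,
\end{align*}
which is invariant under \eqref{sc1}.

\subsection{Supersolutions with controlled mass}

A supersolution is locally dominated by the heat potential of a finite measure.

\begin{lemma}\label{lem:rep}
There exists $C=C(n)$ with the following property. Let $w\in C^{2,1}(Q_1)$ satisfy $w\geq0$, $w_t\geq\Delta w$ and $\int_{B_1}w(\cdot,t)\leq M$ for all $t\in[-1,0]$. Then there is a nonnegative measure $\mu$ on $Q_1$ such that
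\begin{align*}
\mu(Q_1)\leq CM\qquad\text{and}\qquad w(z)\leq CM+\int\Gamma(z-\zeta)\,d\mu(\zeta)\quad\text{for all }z\in Q_{1/2}.
\end{align*}
\end{lemma}

\begin{proof}
Fix a smooth $\varphi\geq0$ which equals $1$ on $Q_{3/4}$ and vanishes near $\partial'Q_1$, and let $\mu$ have the density $(w_t-\Delta w)\varphi$. Then
$$\mu(Q_1)=\int_{B_1}(w\varphi)(\cdot,0)-\iint_{Q_1}w(\varphi_t+\Delta\varphi)\leq CM.$$
Moreover,
$$(w\varphi)_t-\Delta(w\varphi)=(w_t-\Delta w)\varphi+w(\varphi_t+\Delta\varphi)-2\nabla\cdot(w\nabla\varphi).$$
We convolve this identity with $\Gamma$. The last two terms vanish on $Q_{3/4}$, and $\Gamma$ and $\nabla\Gamma$ are bounded on $\{\|z\|\geq\frac14\}$. Thus these terms contribute at most $CM$ in $Q_{1/2}$.
\end{proof}

By averaging over the radius we next find a cylinder whose parabolic boundary carries little mass. This is the origin of the restriction $p<3$ for $n=2$.

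\begin{lemma}\label{lem:wall}
Let $(n-1)r<2$ and $\alpha:=\frac12\big(\frac2r-n+1\big)>0$. There exists $K_1=K_1(n,r)$ such that for every $z$ and every $\kappa\in(0,\frac1{16}]$ one can find $R\in[\frac18,\frac14]$ with
\begin{align*}
m(z'',\kappa)\leq K_1\kappa^\alpha\,m(z,1)\qquad\text{for all }z'\in\partial'Q_R(z)\text{ and }z''\in Q_{3\kappa}(z').
\end{align*}
\end{lemma}

\begin{proof}
We take $z=0$ and apply Lemma \ref{lem:rep} to $u$ with $M:=m(0,1)$. Let $R\in[\frac18,\frac14]$ and $z'=(x',t')\in\partial'Q_R$, so that $Q_{4\kappa}(z')\subset Q_{1/2}$. For $t''\in[t'-16\kappa^2,t']$ and $\zeta\in Q_1$ we have
\begin{align*}
\int_{B_{4\kappa}(x')}\Gamma\big((y,t'')-\zeta\big)\,dy\leq\frac{C_1\kappa}{\kappa+\|z'-\zeta\|}\leq\frac{C_1\kappa}{\kappa+\big|R-\|\zeta\|\big|}.
\end{align*}
Indeed, the integral never exceeds $1$, and if $\|z'-\zeta\|\geq8\kappa$ we use that $\Gamma\leq C\|\cdot\|^{-n}$. The mean value of the right-hand side over $R\in[\frac18,\frac14]$ is at most $C_2\kappa\ln\frac1\kappa$, uniformly in $\zeta$. Integrating with respect to $\mu$ and using Fubini's theorem, we find one $R$ such that
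\begin{align*}
\int_{B_{4\kappa}(x')}u(\cdot,t'')\leq C_3M\kappa\ln\frac1\kappa
\end{align*}
for all $z'\in\partial'Q_R$ and all $t''$ as above. If $z''\in Q_{3\kappa}(z')$, then $Q_\kappa(z'')\subset Q_{4\kappa}(z')$. Hence $m(z'',\kappa)\leq C_3M\kappa^{2\alpha}\ln\frac1\kappa$, which implies the claim.
\end{proof}

\subsection{Consequences of the logarithmic testing}

The following lemma is where fast diffusion of the inhibitor enters. For $n\leq2$, a single value of $v$ controls earlier averages of $v$ over unit balls up to distance $\sqrt D$, at the cost of only a factor $\ln D$. An argument of Kaplan type (\cite{Kaplan}), based on \eqref{picone}, turns this into a bound for $u$.

\begin{lemma}\label{lem:kaplan}
Let $n\leq2$. There exists $K_2=K_2(n,q,r)\geq1$ such that if $D\geq16$ and $v(0,0)\leq2$, then
\begin{align*}
m(z,1)\leq K_2(\ln D)^{\frac qr}\qquad\text{for all }z\in\bB_{\sqrt D}\times[-1,-\tfrac12].
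\end{align*}
\end{lemma}

\begin{proof}
All constants in this proof depend only on $n$, $q$ and $r$. Let $|x_0|\leq\sqrt D$. The function $w(x,t):=v(x_0+\sqrt Dx,t-\frac18)$ satisfies $w_t\geq\Delta w$. Applying \eqref{lower} to $v$ at the origin, with $\theta\in[\frac18,\frac98]$, we see that $\int_{B_1}w(\cdot,t)\leq C_1$ for all $t\in[-1,0]$. With $\kappa:=D^{-1/2}\leq\frac14$ we have, for every $y\in\R^n$,
\begin{align*}
\int_0^1\kappa^{-n}\int_{B_\kappa}\Gamma(x-y,\theta)\,dx\,d\theta\leq C_2\int_0^1\min\{\kappa^{-n},\theta^{-\frac n2}\}\,d\theta\leq C_3\ln D,
\end{align*}
because $n\leq2$. Integrating the bound of Lemma \ref{lem:rep} over $B_\kappa\times(-\frac14,0)$ therefore gives
\begin{align}\label{vlog}
\int_{-3/8}^{-1/8}\int_{B_1(x_0)}v\leq C_4\ln D.
\end{align}

Let $\varphi\in C_0^\infty(B_1(x_0))$ be the translate of a fixed function with $\int\varphi^2=1$, and put $F:=\int\varphi^2\ln u$ and $\overline v:=\int\varphi^2v$. By \eqref{picone} and two applications of Jensen's inequality,
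\begin{align*}
F'\geq-C_5+\int\varphi^2\frac{u^r}{v^q}\geq-C_5+\exp\Big(rF-q\int\varphi^2\ln v\Big)\geq-C_5+e^{rF}\,\overline v^{\,-q}.
\end{align*}
Thus $Y:=e^{-rF}$ satisfies $Y'\leq rC_5Y-r\overline v^{\,-q}$. Since $Y(-\frac18)>0$, Jensen's inequality in time and \eqref{vlog} yield
\begin{align*}
Y(-\tfrac38)\geq C_6\int_{-3/8}^{-1/8}\overline v^{\,-q}\geq C_7(\ln D)^{-q}
\end{align*}
with $C_6,C_7>0$. Hence $u(x_1,-\frac38)\leq C_8(\ln D)^{q/r}$ for some $x_1\in B_1(x_0)$. Applying \eqref{lower} to $u$ at this point, we obtain $\int_{B_1(x_0)}u(\cdot,t)\leq C_9(\ln D)^{q/r}$ for all $t\in[-2,-\frac12]$.
\end{proof}

Applied to the inhibitor, the same device shows that the activator is negligible on large scales in the distant past.

\begin{lemma}\label{lem:decay}
Let $N\geq1$ and $a(\theta):=\theta^{-\frac n2}\max_{t\in[-N\theta,-\theta]}\int_{B_{N\sqrt\theta}}u(\cdot,t)$. Then $\theta^{\frac1r}a(\theta)\to0$ as $\theta\to\infty$.
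\end{lemma}

\begin{proof}
By \eqref{concave}, the nonnegative function $w:=\ln v-\ln\inf v$ satisfies $w_t\geq D\Delta w+\delta u^rv^{-s-1}$. Hence \eqref{lower} shows that
\begin{align*}
I(\theta):=\int_{\R^n}\Gamma(y,D\theta)\,\frac{u^r}{v^{s+1}}(y,-\theta)\,dy
\end{align*}
belongs to $L^1((0,\infty))$. Let $\theta'\in[\frac\theta4,\frac\theta2]$, and let $c$ denote positive constants independent of $\theta$ and $\theta'$. On $B_{\sqrt\theta}$ we have $\Gamma(\cdot,D\theta')\geq c\theta^{-n/2}$, and \eqref{lower} gives $u(\cdot,-\theta')\geq c\,a(\theta)$ there. Again by \eqref{lower}, the mean value of $v(\cdot,-\theta')$ over $B_{\sqrt\theta}$ is at most $v(0,0)/c$. By Jensen's inequality the mean value of $v^{-s-1}(\cdot,-\theta')$ is then at least $c$. Consequently
$$c\,\theta a(\theta)^r\leq\int_{\theta/4}^{\theta/2}I\to0\qquad\text{as }\theta\to\infty.\qedhere$$
\end{proof}

\section{Propagation of smallness}

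\subsection{Peaks of the production term}

The bound $v\geq\inf v$ cannot lead to a number $D_0$ independent of the solution, because $v$ may be much larger than its infimum wherever the activator actually grows. We therefore single out the points of growth. Throughout, we write
$$S:=\frac{u^p}{v^q}=u_t-\Delta u,$$
and $\eta\in(0,1]$ is a parameter.

\begin{definition}\label{def:peak}
A point $z$ is called a peak if there exists $\rho>0$ such that
\begin{align}\label{peak}
S\leq4S(z)\qquad\text{and}\qquad\eta u\leq4\rho^2S(z)\qquad\text{in }Q_\rho(z).
\end{align}
The solution is called normalized if $v\geq1$ at every peak.
\end{definition}

Since $u$ and $S$ are bounded, every $z$ with $4S(z)\geq\sup S$ is a peak. Translations and the maps \eqref{sc1} and \eqref{sc2} carry peaks to peaks. In particular, translations and \eqref{sc1} preserve normalization. We first show that $u$ does not degenerate at a peak.

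\begin{lemma}\label{lem:nondeg}
There exists $c_*=c_*(n,r,\eta)>0$ such that for every peak $z$ there is $\rho>0$ with
$$\rho^2u^r\geq c_*v(z)^q\qquad\text{in }Q_\rho(z).$$
\end{lemma}

\begin{proof}
Since $u(z)>0$, \eqref{peak} fails for small radii. We can thus choose a radius for which it holds, whereas it fails for half that radius. By the invariances we may assume that this radius is $1$, that $z=0$ and that $v(0)=1$. With $\Lambda:=\frac4\eta S(0)$ we then have
$$u\leq\Lambda\ \text{ and }\ 0\leq S\leq\Lambda\ \text{ in }Q_1,\qquad u(z_1)>\frac\Lambda4\ \text{ for some }z_1\in Q_{1/2}.$$
From $\frac\eta4\Lambda=S(0)=u(0)^p\leq\Lambda^p$ we get $\Lambda^r\geq\frac\eta4$. By interior H\"older estimates (\cite{LSU}), there is $\rho_0=\rho_0(n)\in(0,\frac14]$ such that $u\geq\frac\Lambda8$ in $Q_{\rho_0}(z_1)$. The bottom of this cylinder lies at a time in $[-1,-\rho_0^2]$. Hence \eqref{lower} gives $u\geq c(n)\Lambda$ in $Q_{\rho_0/2}$, and the claim follows with $\rho=\frac{\rho_0}2$.
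\end{proof}

In a normalized solution, $S$ behaves almost as if $v\geq1$ held everywhere. The proof uses the point selection familiar from the doubling method (\cite{PQS}).

\begin{lemma}\label{lem:source}
Let $(u,v)$ be normalized, and suppose that $u\leq\lambda$ in $Q_\rho(z)$. Then
$$S(z)\leq\max\Big\{\lambda^p,\ \frac{\eta\lambda}{\rho^2}\Big\}.$$
\end{lemma}

\begin{proof}
Let $z'$ maximize $(\rho-\|\cdot-z\|)^2S$ over $Q_\rho(z)$, and put $\rho':=\frac12(\rho-\|z'-z\|)>0$. Then $Q_{\rho'}(z')\subset Q_\rho(z)$, and $S\leq4S(z')$ in $Q_{\rho'}(z')$. Moreover $\rho^2S(z)\leq4\rho'^2S(z')$, and in particular $S(z)\leq S(z')$. If $z'$ is a peak, then $v(z')\geq1$ and so $S(z')\leq\lambda^p$. If not, then the second inequality in \eqref{peak} fails somewhere in $Q_{\rho'}(z')$, so that $4\rho'^2S(z')<\eta\lambda$.
\end{proof}

This replaces the comparison with an ordinary differential equation, provided that $u$ is controlled in a collar around the parabolic boundary.

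\begin{lemma}\label{lem:comp}
Let $(u,v)$ be normalized, let $z=(x,t)$ and $Q=Q_R(z)$, and let $\kappa,\lambda,h>0$ satisfy
$$h\max\{(2\lambda)^r,\eta\kappa^{-2}\}\leq\tfrac14.$$
Suppose that $u\leq\lambda$ in $Q_\kappa(z')$ for every $z'\in\partial'Q$, and also at all points of $Q$ with time at most $t-h$. Then $u\leq2\lambda$ in $Q$.
\end{lemma}

\begin{proof}
Otherwise there is a first time $t_1>t_0:=\max\{t-h,t-R^2\}$ at which $u$ attains the value $2\lambda$ in $Q$. Let $z''\in Q$ have time at most $t_1$. Each point of $Q_\kappa(z'')\setminus Q$ lies in $Q_\kappa(z')$, where $z'\in\partial'Q$ is its Euclidean projection onto $Q$. Hence $u\leq2\lambda$ in $Q_\kappa(z'')$, and Lemma \ref{lem:source} gives $S(z'')\leq\frac{\lambda}{2h}$. The maximum principle in $\bB_R(x)\times[t_0,t_1]$ now yields $u\leq\frac32\lambda$ there, which is a contradiction.
\end{proof}

\subsection{Regularity from small mass}

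For the rest of this section we assume that $(n-1)r<2$ and that $(u,v)$ is normalized. With $K_1$ and $\alpha$ from Lemma \ref{lem:wall} we fix
\begin{align}\label{eta}
\kappa_0\in(0,\tfrac1{16}]\ \text{ with }\ K_1\kappa_0^\alpha\leq1,\qquad\beta:=\frac{\ln2}{r},\qquad\eta:=\min\Big\{\frac{\kappa_0^2}{4},\frac\beta2\Big\}.
\end{align}
These numbers depend only on $n$ and $r$. The mass is a supercritical quantity when $nr>2$. Nevertheless, an induction on the scale shows that its smallness implies a pointwise bound.

\begin{lemma}\label{lem:eps}
There exists $\eps_0=\eps_0(n,r)>0$ such that for all $\rho>0$ and all $z$,
\begin{align}\label{epsreg}
m(z,\rho)\leq\eps_0\qquad\text{implies}\qquad u(z)\leq\rho^{-\frac2r}.
\end{align}
\end{lemma}

\begin{proof}
As $u$ is bounded, \eqref{epsreg} holds for all $z$ when $\rho$ is sufficiently small. It is therefore enough to show that its validity for the radius $\kappa_0\rho$ and all $z$ entails its validity for the radius $\rho$. By \eqref{sc1} we may take $\rho=1$.

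Let $m(z,1)\leq\eps_0$, choose $R$ by Lemma \ref{lem:wall} with $\kappa=\kappa_0$, and let $z'\in\partial'Q_R(z)$. Then
\begin{align}\label{collar}
m(z'',\kappa_0)\leq\eps_0\qquad\text{for all }z''\in Q_{3\kappa_0}(z').
\end{align}
The induction hypothesis gives $u\leq\kappa_0^{-2/r}$ in $Q_{3\kappa_0}(z')$, and Lemma \ref{lem:source} gives $S\leq\kappa_0^{-2p/r}$ in $Q_{2\kappa_0}(z')$. Thus in $Q_{3\kappa_0/2}(z')$ the function $u$ has a modulus of continuity which depends only on $n$ and $r$.

Define $\lambda$ by $(2\lambda)^r=\frac14$. If $\eps_0$ is small in dependence on $n$ and $r$ only, this modulus of continuity and \eqref{collar} force $u\leq\lambda$ in $Q_{\kappa_0}(z')$. In view of \eqref{eta}, Lemma \ref{lem:comp} applies with $h=1$ and shows that $u(z)\leq2\lambda\leq1$.
\end{proof}

If the mass is bounded but not small, the same tools show that large values of $u$ need a definite time to enter a cylinder. For $A\geq1$ we put
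\begin{align}\label{kappaA}
\kappa_A:=\min\Big\{\frac1{16},\Big(\frac{\eps_0}{K_1A}\Big)^{\frac1\alpha}\Big\},\qquad h_A:=2^{-r-2}\kappa_A^2,\qquad\Lambda_A:=2\kappa_A^{-\frac2r}.
\end{align}

\begin{lemma}\label{lem:delay}
Let $A\geq1$ and $z=(x,t)$. If $m(z,1)\leq A$, and if $u\leq1$ at all points of $Q_1(z)$ with time at most $t-h_A$, then $u(z)\leq\Lambda_A$.
\end{lemma}

\begin{proof}
We choose $R$ by Lemma \ref{lem:wall} with $\kappa=\kappa_A$. Lemma \ref{lem:eps} then gives $u\leq\lambda:=\kappa_A^{-2/r}$ in $Q_{\kappa_A}(z')$ for every $z'\in\partial'Q_R(z)$. Since $\lambda\geq1$, $h_A(2\lambda)^r=\frac14$ and $h_A\eta\kappa_A^{-2}\leq\frac14$, the claim follows from Lemma \ref{lem:comp}.
\end{proof}

\subsection{A bound for the speed of invasion}

We can now prove that a region in which $u$ is small is invaded at a speed which is at most a power of the local mass.

\begin{lemma}\label{lem:speed}
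Let $\eps>0$ satisfy
\begin{align}\label{epscond}
2^{\frac1r}\eps\leq\frac12\qquad\text{and}\qquad2^{r+1}\eps^r<\frac\beta2.
\end{align}
There exist $K_3,k>0$, depending only on $n$, $r$ and $\eps$, such that the following holds whenever $A\geq1$ and $N\geq K_3A^k$. If
\begin{align*}
u\leq\eps\ \text{ in }\bB_N\times[-2,-1]\qquad\text{and}\qquad m(z,1)\leq A\ \text{ for all }z\in\bB_N\times[-1,-\tfrac12],
\end{align*}
then $u\leq2^{\frac1r}\eps$ in $\bB_{N/\sqrt2}\times[-1,-\frac12]$.
\end{lemma}

\begin{proof}
We write $\Lambda=\Lambda_A$ and $h=h_A$, and set
\begin{align*}
K:=\max\Big\{n+1+e+2^re^p\Lambda^r,\ \frac{2+\ln(2\Lambda)}{h}\Big\}.
\end{align*}
By \eqref{kappaA}, we can choose $K_3$ and $k$ such that $N\geq K_3A^k$ implies
\begin{align}\label{Nlarge}
\frac N4\geq3+\frac K2+\ln\frac{\Lambda}{(2^{1/r}-2^{1/(2r)})\eps}.
\end{align}
With $\langle x\rangle:=\sqrt{1+|x|^2}$ we define, for $t\in[-1,-\frac12]$,
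\begin{align*}
R(t):=N-2-K(t+1),\qquad b(t):=\eps e^{\beta(t+1)},\qquad E(x,t):=\Lambda e^{\langle x\rangle-R(t)}.
\end{align*}
Both $b$ and $E$ increase in time, and $b\leq2^{1/(2r)}\eps\leq\frac12$. We claim that
\begin{align}\label{barrier}
u<b+E\qquad\text{in }\ \mathcal C:=\big\{(x,t):\ -1\leq t\leq-\tfrac12,\ \langle x\rangle\leq R(t)+1\big\}.
\end{align}
This is true for $t=-1$. If it fails, there is a point $z=(x,t)\in\mathcal C$ with $t>-1$ at which equality holds, while $u\leq b+E$ in $\mathcal C$ up to time $t$.

We first show that $z$ lies well inside $\mathcal C$. Every $z'=(x',t')\in Q_1(z)$ satisfies $\langle x'\rangle\leq R(t)+2\leq N$ and $t'\geq-2$. If $t'\leq-1$, then $u(z')\leq\eps$ by hypothesis. If $-1<t'\leq t-h$, then
$$\langle x'\rangle-R(t')\leq2-Kh\leq-\ln(2\Lambda),$$
so that $z'\in\mathcal C$ and $u(z')\leq b+\frac12\leq1$. Lemma \ref{lem:delay} therefore gives $u(z)\leq\Lambda$. Hence $E(z)<\Lambda$, that is, $\langle x\rangle<R(t)$.

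It follows that all points of $Q_1(z)$ with time at least $-1$ belong to $\mathcal C$, and so $u\leq\lambda:=b(t)+eE(z)$ throughout $Q_1(z)$. By Lemma \ref{lem:source}, \eqref{eta} and \eqref{epscond}, we have at $z$
\begin{align*}
S\leq\lambda^p+\eta\lambda\leq(2^rb^r+\eta)\,b+(2^re^p\Lambda^r+e)\,E<\beta b+(K-n-1)E.
\end{align*}
On the other hand, $z$ is an interior first contact point and $\Delta E\leq(n+1)E$. Thus at $z$
\begin{align*}
S=u_t-\Delta u\geq(b+E)_t-\Delta E\geq\beta b+(K-n-1)E.
\end{align*}
This contradiction proves \eqref{barrier}.

Finally, let $|x|\leq\frac N{\sqrt2}$ and $t\in[-1,-\frac12]$. Then $\langle x\rangle-R(t)\leq3+\frac K2-\frac N4$. By \eqref{Nlarge} we have $(x,t)\in\mathcal C$ and $E(x,t)\leq(2^{1/r}-2^{1/(2r)})\eps$, so that \eqref{barrier} yields the assertion.
\end{proof}

\section{Proof of Theorems \ref{theo1} and \ref{theo2}}

The speed permitted by Lemma \ref{lem:speed} is a power of $\ln D$, whereas Lemma \ref{lem:kaplan} is valid up to distance $\sqrt D$. For large $D$, smallness therefore passes from each scale to the next smaller one, in the spirit of the nondegeneracy theorem of Giga and Kohn (\cite{GK}). This gives the following Liouville property.

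\begin{lemma}\label{lem:liouville}
Let $n=1$, or let $n=2$ and $p<3$. There exists $D_0=D_0(n,p,q)\geq16$ such that for $D\geq D_0$ and any $\delta>0$ there is no admissible ancient solution.
\end{lemma}

\begin{proof}
In both cases $n\leq2$ and $(n-1)r<2$. We take $\eta$ from \eqref{eta} and $c_*$ from Lemma \ref{lem:nondeg}, and fix $\eps>0$ satisfying \eqref{epscond} and $\eps^r<c_*$. With $K_2$, $K_3$ and $k$ from Lemmas \ref{lem:kaplan} and \ref{lem:speed}, we choose $D_0\geq16$ such that
\begin{align}\label{D0}
\sqrt D\geq K_3\big(K_2(\ln D)^{\frac qr}\big)^k\qquad\text{for all }D\geq D_0.
\end{align}
None of these constants depends on $\delta$.

Suppose that $(u,v)$ is an admissible ancient solution with $D\geq D_0$. The infimum of $v$ over the nonempty set of peaks is positive, and by \eqref{sc2} we may assume that it equals $1$. After a translation, $(u,v)$ is then normalized, and the origin is a peak with $1\leq v(0,0)\leq2$. For $\theta>0$ we consider the statement
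\begin{align}\label{H}
u\leq\eps\theta^{-\frac1r}\qquad\text{in }\ \bB_{\sqrt{D\theta}}\times[-2\theta,-\theta].
\end{align}

Let $\rho:=\eps^{-r/2}\sqrt\theta$. Lemma \ref{lem:decay}, applied with a sufficiently large $N$, shows that $m(z,\rho)\to0$ as $\theta\to\infty$, uniformly for $z$ in the set appearing in \eqref{H}. By Lemma \ref{lem:eps}, \eqref{H} thus holds for all large $\theta$.

Next, \eqref{H} for $\theta$ implies \eqref{H} for $\frac\theta2$. Indeed, \eqref{sc1} preserves both the normalization and $v(0,0)$, so we may take $\theta=1$. By Lemma \ref{lem:kaplan} and \eqref{D0}, Lemma \ref{lem:speed} then applies with $N=\sqrt D$ and $A=K_2(\ln D)^{q/r}$, and its conclusion is \eqref{H} for $\theta=\frac12$.

Hence \eqref{H} holds for every $\theta>0$. In particular, $\theta\,u(0,-\theta)^r\leq\eps^r<c_*$ for all $\theta>0$. As the origin is a peak with $v(0,0)\geq1$, this contradicts Lemma \ref{lem:nondeg}.
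\end{proof}

The first theorem now follows from the rescaling argument.

\begin{proof}[\textbf{Proof of Theorem \ref{theo1}}]
Let $D\geq D_0$ with $D_0$ from Lemma \ref{lem:liouville}. If $\Tm<\infty$ or $\sigma>0$, then by Lemma \ref{lem:loc} the function $v$ has a positive lower bound in $\Omega\times(0,\Tm)$. Lemmas \ref{lem:limit} and \ref{lem:liouville} show that $u$ must then be bounded there. By Lemma \ref{lem:loc}, this excludes $\Tm<\infty$, and for $\sigma>0$ it also gives the boundedness of $v$.
\end{proof}

For the second theorem we only need Lemma \ref{lem:nondeg}, together with the logarithmic growth of planar heat potentials.

\begin{proof}[\textbf{Proof of Theorem \ref{theo2}}]
We take $\eta=1$ in Definition \ref{def:peak} and put $K_0:=32/c_*$, with $c_*$ from Lemma \ref{lem:nondeg}. The hypothesis implies $D\geq2$. If the assertion were false, Lemmas \ref{lem:loc} and \ref{lem:limit} would provide an admissible ancient solution $(u,v)$ with $\delta=\frac1\tau$ and $v\geq\ell_0$. By Lemma \ref{lem:nondeg}, a translation and \eqref{sc1}, we may assume that
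$$\delta u^r\geq a:=\delta c_*v(0,0)^q\qquad\text{in }Q_1.$$

Let $\psi$ be smooth, radial and radially nonincreasing with $\mathbf 1_{B_{1/2}}\leq\psi\leq\mathbf 1_{B_1}$, and let
$$P(\cdot,t):=\int_0^{t+1}\Gamma(\cdot,D\theta)*\psi\,d\theta,\qquad t\in[-1,0].$$
Then $P_t-D\Delta P=\psi$ and $P\leq P_0:=P(0,0)$, where
\begin{align*}
P_0\geq\int_{1/D}^1\big(1-e^{-\frac1{16D\theta}}\big)\,d\theta\geq\frac{\ln D}{32D}.
\end{align*}
We put $b:=(aP_0)^{\frac1{s+1}}$ and $\underline v:=\frac{b}{P_0}P\leq b$. The set $\{v<\underline v\}$ is bounded, because $P$ decays at spatial infinity and $v\geq\ell_0$. It does not meet $\{t=-1\}$, and on it we have
$$v_t-D\Delta v\geq ab^{-s}\psi=\underline v_t-D\Delta\underline v.$$
By the maximum principle this set is empty. Consequently $v(0,0)^{s+1}\geq aP_0=\delta c_*P_0\,v(0,0)^q$. Since $\frac\delta D=\frac{d_1}{d_2}$ and $v(0,0)\geq\ell_0$, we arrive at
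$$\ln D\leq K_0\frac{d_2}{d_1}\,\ell_0^{-\gamma},$$
which contradicts the hypothesis.
\end{proof}

\end{document}
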